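\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\E}{\mathop{{}\mathbb E}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\blt}{--\, }

\title{When can a local argument beat the first linear programming bound for binary codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier-analytic proofs of the first linear programming bound for binary codes use two functions $f$ and $g$ on the Hamming cube. Samorodnitsky showed that if $g$ is nonnegative and symmetric, such a proof can improve on this bound only if the support of $g$ has linear radius. We determine which of these two assumptions are needed. Either one alone implies the conclusion. If both are dropped, the conclusion is false: for small relative distance $\delta$, radius $3$ suffices. If both are kept, the radius has to exceed $\big(\frac12-\sqrt{\delta(1-\delta)}\big)n$, however small the improvement in rate. This constant is optimal up to a factor of $2$ for every $\delta$, and asymptotically optimal as $\delta\to0$.
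\end{abstract}

\section{Introduction}

Let $A(n,d)$ be the largest size of a subset of $\cube$ whose points are at pairwise distance at least $d$. Throughout, $0<\delta<\frac12$ is fixed, $d=\lfloor\delta n\rfloor$, and $n$ is large. The {\it first linear programming bound}, or first JPL bound, was derived in \cite{mrrw} from the linear program of \cite{dels}. It states that
\[
\limsup_{n\to\infty}\frac1n\log_2A(n,d)~\le~H(\sigma),\qquad\text{where}\quad\sigma=\sigma(\delta)=\frac12-\sqrt{\delta(1-\delta)}
\]
and $H$ is the binary entropy function. The second bound of \cite{mrrw} is better for $\delta<0.27$. It is now known that the first bound can be improved for every $\delta$ (\cite{oai,ag}, see also \cite{barg}), and the asymptotic value of the linear program is determined in \cite{salmon}.

The first bound also has short proofs \cite{ft,ns,ll}, in which a function $g$, supported close to the origin, acts by convolution on a nonnegative function $f$. One would like to know whether a local argument of this kind can give more. Samorodnitsky \cite{sam} showed that it cannot if $g$ is nonnegative and symmetric. This left two ways in which a local argument might succeed: through negative values of $g$, or through a lack of symmetry.

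We show that neither of these is enough by itself (Proposition~\ref{pro:one}), and that for small $\delta$ the two together are enough (Proposition~\ref{pro:none}). In the setting of \cite{sam} we also find, up to a factor of $2$, how far from the origin $g$ has to reach (Proposition~\ref{pro:both}). These results concern the method, and give no new bound on $A(n,d)$.

\subsection{Background and notation}

We write $|x|$ for the Hamming weight of $x\in\cube$. Expectations, norms and inner products of functions are taken with respect to the uniform probability measure. We set $W_x(y)=(-1)^{\sum x_iy_i}$, $\widehat f(x)=\ip f{W_x}$, and $(g*f)(y)=\E_zg(z)f(y+z)$, so that $\widehat{g*f}=\widehat g\cdot\widehat f$. The {\it level} $i$ part of $f$ is $f^{=i}=\sum_{|x|=i}\widehat f(x)W_x$, and its relative weight is $\lambda_i=\|f^{=i}\|_2^2/\|f\|_2^2$.

A function is {\it symmetric} if its value at $x$ is determined by $|x|$. The {\it radius} of $g$ is $\rad(g)=\max\{|z|:g(z)\ne0\}$. This is also the degree of $\widehat g$ as a multilinear polynomial. The Krawtchouk polynomial $K_j$ is given by $K_j(|x|)=\sum_{|z|=j}W_z(x)$. It has $j$ real roots, all within $\sqrt{jn}$ of $\frac n2$. The normalized polynomials $k_j=K_j/\binom nj$ satisfy
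\begin{equation}\label{eq:rec}
(n-j)\,k_{j+1}(x)+j\,k_{j-1}(x)~=~(n-2x)\,k_j(x).
\end{equation}

{\it Noise and entropy}. Let $(Lf)(y)=\frac12\sum_i\big(f(y)-f(y+e_i)\big)$, so that $LW_x=|x|W_x$. The noise operator $T_s=e^{-sL}$ averages a function over independent flips of the coordinates, each with probability $\frac12(1-e^{-s})$. For $\psi\ge0$ with $\E\psi=1$, let $\Ent\psi=\E\psi\ln\psi$. For any nonzero $u$,
\begin{equation}\label{eq:ls}
\ln\frac{\|u\|_2^2}{\|u\|_1^2}~\le~\Ent\frac{u^2}{\|u\|_2^2}~\le~\frac{2\ip u{Lu}}{\|u\|_2^2}.
\end{equation}
The first inequality is Jensen's, and the second is the logarithmic Sobolev inequality of \cite{gross}.

{\it Uncertainty} (\cite{ps}, Theorem~9, in the form used in \cite{sam}). For every $\e>0$ there are $\beta\in(\delta,\frac12)$ and $c>0$ such that for large $n$,
\begin{equation}\label{eq:unc}
\frac{2^n\|f\|_1^2}{\|f\|_2^2}\le2^{(H(\sigma)-\e)n}\quad\Longrightarrow\quad\sum_{i\notin[\beta n,(1-\beta)n]}\lambda_i~\le~e^{-cn}.
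\end{equation}

{\it Edge-isoperimetry} (\cite{ks}). Let $D\subseteq\cube$ with $|D|\le\binom nr$ and $r\le\frac n2$, and let $i\le\frac{2r(n-r)}n$. Then the number of pairs of points of $D$ at distance $i$ is at most
\begin{equation}\label{eq:ks}
|D|\cdot2^{\,rH\left(\frac i{2r}\right)+(n-r)H\left(\frac i{2(n-r)}\right)}.
\end{equation}

{\it Random signs} (\cite{versh}, Theorems~4.4.5 and~6.2.1). There are absolute constants $C_1,c_1>0$ for which the following hold. The operator norm of a uniformly random $s\times t$ sign matrix exceeds $C_1(\sqrt s+\sqrt t+y)$ with probability at most $2e^{-y^2}$. For a matrix $A$ with zero diagonal and a uniformly random sign vector $a$, the Hanson--Wright inequality states that
\begin{equation}\label{eq:hw}
\Pr\big\{|a^TAa|\ge y\big\}~\le~2\exp\Big(-c_1\min\Big\{\frac{y^2}{\sum_{i,j}A_{ij}^2},\frac y{\|A\|}\Big\}\Big).
\end{equation}

\section{Linear programming bounds from a pair of functions}

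We use the framework of \cite{sam}.

\begin{definition}
Let $f\ge0$ be a nonzero function on $\cube$, let $g$ be a real function on $\cube$, and let $\tau>\rho$. The quadruple $(f,g,\tau,\rho)$ is {\it admissible} if
\begin{enumerate}
\item $g*f\ge\tau f$;
\item $\widehat g(x)\le\rho$ whenever $|x|\ge d$.
\end{enumerate}
Its {\it value} is
\[
\cB~=~\frac{\widehat g(0)-\rho}{\tau-\rho}\cdot\frac{2^n\widehat f^2(0)}{\ip ff}.
\]
An admissible quadruple is {\it $\e$-improving} if $\cB\le2^{(H(\sigma)-\e)n}$.
\end{definition}

Every admissible quadruple gives $A(n,d)\le\cB$. Indeed, $\Lambda=g*f*f-\rho\,(f*f)$ satisfies $\Lambda\ge(\tau-\rho)\,f*f\ge0$ and $\widehat\Lambda(x)\le0$ for $|x|\ge d$. Hence $A(n,d)\le2^n\widehat\Lambda(0)/\Lambda(0)\le\cB$, by \cite{dels}. As in \cite{sam}, the quantity we study is $\cB$.

Taking $g$ proportional to the characteristic function of the sphere of radius $1$ recovers the first JPL bound \cite{ns}. The main result of \cite{sam} (Proposition~2.5 of the arXiv version) says that if a quadruple is $\e$-improving, and $g$ is both nonnegative and symmetric, then $\rad(g)>\e'n$ for some $\e'=\e'(\delta,\e)>0$.

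\subsection{Going past the first bound}

Our first claim is that either assumption on $g$ may be removed.

\begin{proposition}\label{pro:one}
For all $0<\delta<\frac12$ and $\e>0$ there is $\e'>0$ such that, for large $n$, every $\e$-improving quadruple has the following properties.
\begin{enumerate}
\item If $g$ is symmetric, with values of arbitrary sign, then $\rad(g)>\e'n$.
\item If $g$ is nonnegative, and not necessarily symmetric, then its support has more than $2^{H(\e')n}$ points. In particular, $\rad(g)>\e'n$.
\end{enumerate}
\end{proposition}

The first part rests on a property of nonnegative functions which does not involve codes.

\begin{proposition}\label{pro:levels}
For every $c>0$ there is $\gamma>0$ such that the following holds for large $n$. If $f\ge0$ is a nonzero function on $\cube$, and $\Gamma\subseteq\{1,\ldots,n\}$ satisfies $\sum_{i\notin\Gamma}\lambda_i\le e^{-cn}$, then $|\Gamma|>\gamma n$.
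\end{proposition}

{\it Discussion}.

\blt The first part of Proposition~\ref{pro:one} also covers an arbitrary $g$ when $f$ is symmetric, since $g$ may then be averaged over the permutations of the coordinates. The second part excludes every nonnegative $g$ with a support of subexponential size, wherever this support lies.

\blt A linear code with $s$ distinct nonzero weights has at most $\sum_{i\le s}\binom ni$ words \cite{dels4}. Proposition~\ref{pro:levels} is a robust analytic counterpart of this fact, with $f$ in place of the characteristic function of the dual code. It fails for signed functions, such as a single character.

It is natural to expect from Proposition~\ref{pro:one} that no assumption on $g$ is needed. This is false.

\begin{proposition}\label{pro:none}
There are absolute constants $c_0,\delta_0>0$ such that for every $0<\delta<\delta_0$ and all large $n$ there is an admissible quadruple with
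\[
\rad(g)\le3\qquad\text{and}\qquad\frac1n\log_2\cB~\le~1-c_0\,\delta\log_2\frac1\delta~<~H(\sigma).
\]
\end{proposition}

Finally, when both assumptions are kept, the radius has a lower bound which does not depend on $\e$.

\begin{proposition}\label{pro:both}
Consider quadruples in which $g$ is nonnegative and symmetric.
\begin{enumerate}
\item For all $0<\delta<\frac12$ and $\e>0$, and for large $n$, every $\e$-improving quadruple has $\rad(g)>\sigma n$.
\item Suppose that $\gamma>2\sigma$, or that $\gamma>\frac12$ and $\delta$ is sufficiently small in terms of $\gamma$. Then for some $\e>0$ and all large $n$ there is an $\e$-improving quadruple with $\rad(g)\le\gamma n$.
\end{enumerate}
\end{proposition}

{\it Discussion}.

\blt The term $\delta\log_2\frac1\delta$ in Proposition~\ref{pro:none} has the best possible order, by the Gilbert--Varshamov bound. For comparison, $1-H(\sigma)=O(\delta)$.

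\blt Since $\sigma\to\frac12$ as $\delta\to0$, the constant $\sigma$ in Proposition~\ref{pro:both} is asymptotically optimal in this limit. The case $\gamma>2\sigma$ of the second part is read off from the construction of \cite{oai}.

\blt We do not determine the exact threshold between $\sigma$ and $2\sigma$, nor the best $\e'$ in Proposition~\ref{pro:one}. The constant $\delta_0$ is small, and we do not know whether a bounded radius suffices for every $\delta<\frac12$.

\section{Proofs}

\subsubsection*{Proof of Proposition~\ref{pro:levels}}

We start with a quantitative form of the convexity of entropy along entropic interpolations. The calculus behind it is developed for general graphs in \cite{leonard}. We give a direct proof for the cube.

\begin{lemma}\label{lem:ent}
Let $u\ge0$ be nonzero, let $u_s=T_su$, and let $t>0$. Put $\psi=u_t^2/\|u_t\|_2^2$ and $\psi_0=u\,u_{2t}/\|u_t\|_2^2$. Then
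\[
\Ent\psi_0-\Ent\psi~\ge~\frac{t^2}{4n}\,(\Ent\psi)^2.
\]
\end{lemma}

\begin{proof}
Let $G(s)=\ip{u_{2t-s}}{u_s\ln u_s}$, a continuous function on $[0,2t]$. The left hand side equals $\big(G(0)+G(2t)-2G(t)\big)/\|u_t\|_2^2$, so it suffices to bound $G''$ from below.

For $0<s<2t$ the functions $a=u_s$ and $b=u_{2t-s}$ are positive. For any smooth family of functions $w_s$ we have $\frac d{ds}\ip b{w_s}=\ip b{(\partial_s+L)w_s}$. Write $a^i(y)=a(y+e_i)$, $a^{ij}(y)=a(y+e_i+e_j)$, and $D(x,y)=x\ln\frac xy-x+y\ge0$. Since $\partial_sa=\frac12\sum_j(a^j-a)$, the chain rule gives
\[
(\partial_s+L)(a\ln a)=-\frac12\sum_iD(a^i,a),\qquad(\partial_s+L)D(a^i,a)=-\frac12\sum_jD\Big(a^{ij},\frac{a^ia^j}a\Big).
\]
Hence $G''=\frac14\sum_{i,j}\ip b{D(a^{ij},a^ia^j/a)}$. We keep the terms with $i=j$ and use $x^2-1-2\ln x\ge(x-1)^2$ with $x=a^i/a$. Applying the Cauchy--Schwarz inequality twice,
\[
G''~\ge~\frac14\sum_i\ip b{\frac{(a^i-a)^2}a}~\ge~\frac1n\ip b{\frac{(La)^2}a}~\ge~\frac{\ip b{La}^2}{n\ip ba}~=~\frac{\ip{u_t}{Lu_t}^2}{n\|u_t\|_2^2}.
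\]
By (\ref{eq:ls}), this is at least $\|u_t\|_2^2\,(\Ent\psi)^2/(4n)$.
\end{proof}

Suppose that the proposition fails for some $c$. Then, along a sequence of values of $n$, there are $f$ and $\Gamma$ as in its statement with $|\Gamma|=o(n)$. Normalize $\|f\|_2=1$ and put
\[
t=\frac c{10},\qquad f_s=T_sf,\qquad Z=\E f_{2t}^2=\E f_tf_{3t},\qquad R=\sum_{k\notin\Gamma}|f^{=k}|.
\]
We have $Z\ge e^{-0.4cn}$ and $\|R\|_2\le(n+1)e^{-cn/2}$. Since $0\notin\Gamma$, also $\|f\|_1=\sqrt{\lambda_0}\le e^{-cn/2}$.

We first show that $f_{2t}^2$ is essentially dominated by $f_tf_{3t}$. We then show that this contradicts Lemma~\ref{lem:ent}.

{\it The first step}. We isolate a single level by interpolation, as in Tur\'an's power sum method. Let $m=|\Gamma|-1$ and $k\in\Gamma$, and write
\[
\prod_{l\in\Gamma\setminus\{k\}}\frac{z-e^{-l/n}}{e^{-k/n}-e^{-l/n}}~=~\sum_{i=0}^mq_iz^i.
\]
Since $|e^{-k/n}-e^{-l/n}|\ge\frac{|k-l|}{en}$ and $\prod_l|k-l|\ge m!/2^m$, we have $\sum_i|q_i|\le(4en)^m/m!=e^{o(n)}$.

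Let $s\in\{t,3t\}$. The function $\sum_iq_if_{s+i/n}$ differs from $e^{-sk}f^{=k}$ by at most $e^{o(n)}R$ at each point. For $s'\ge s$, each entry of the matrix of $T_{s'}$ is at most $(s'/s)^n$ times the corresponding entry of $T_s$. As $f\ge0$, this gives $0\le f_{s+i/n}\le e^{m/s}f_s$ for $0\le i\le m$. Hence $e^{-sk}|f^{=k}|\le e^{o(n)}(f_s+R)$, and therefore
\[
\sum_{k=0}^ne^{-sk}|f^{=k}|~\le~e^{o(n)}(f_s+R).
\]
By the Cauchy--Schwarz inequality, $f_{2t}^2\le e^{o(n)}(f_t+R)(f_{3t}+R)$ pointwise. Let $\phi=f_tf_{3t}/Z$. Then for every $\Omega\subseteq\cube$,
\begin{equation}\label{eq:dom}
\frac1Z\E1_\Omega f_{2t}^2~\le~e^{o(n)}\big(\E1_\Omega\phi+e^{-cn/10}\big).
\end{equation}

{\it The second step}. For a constant $v$ let $\Omega_v=\{\phi\le e^{vn}\}$, and call $v$ {\it heavy} if $\E1_{\Omega_v}\phi\ge e^{-o(n)}$. Since $\E\phi=1$, we have $\phi\le2^n$, so $1$ is heavy. No negative number is heavy. Let $\eta=t^2c^2/48$. We show that if $v\le1$ is heavy, then so is $v-\eta$. A bounded number of repetitions then gives a contradiction.

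Apply Lemma~\ref{lem:ent} to $u=f_t1_{\Omega_v}$. We have $0\le u_s\le f_{t+s}$, and $\ip{u_t}{f_{2t}}=\ip u{f_{3t}}\ge e^{-o(n)}Z$. Hence $\|u_t\|_2^2\ge e^{-o(n)}Z$. It follows that
\[
\psi_0~\le~e^{o(n)}\phi1_{\Omega_v}~\le~e^{vn+o(n)}\qquad\text{and}\qquad\psi~\le~e^{o(n)}f_{2t}^2/Z.
\]
Since $\|u_t\|_1\le e^{-cn/2}$, (\ref{eq:ls}) gives $\Ent\psi\ge0.6cn-o(n)\ge cn/2$. By the lemma,
\[
\Ent\psi~\le~(v-3\eta)n+o(n).
\]
In particular, $v>3\eta$. Consider the probability measure with density $\psi$. The negative part of $\psi\ln\psi$ is at most $1$. So by Markov's inequality, the event $\psi>e^{(v-2\eta)n}$ has probability at most $\frac{v-3\eta}{v-2\eta}+o(1)\le1-\eta+o(1)$. The event $\phi>n\psi$ has probability at most $\frac1n$. Outside these two events $\phi\le e^{(v-\eta)n}$, and hence $\E1_{\Omega_{v-\eta}}\psi\ge\eta/2$. The upper bound on $\psi$ and (\ref{eq:dom}) now show that $v-\eta$ is heavy. \qed

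\subsubsection*{Proof of Proposition~\ref{pro:one}}

We begin as in \cite{sam}. Normalize $\|f\|_2=1$. Taking expectations in $g*f\ge\tau f$ gives $\widehat g(0)\ge\tau$. So the first factor of $\cB$ is at least $1$, and (\ref{eq:unc}) applies to $f$. Let $\zeta=e^{-cn}$ be the bound it provides.

The function $P=\widehat g-\rho$ is positive at $0$ and nonpositive for $|x|\ge d$. Moreover, $\sum_xP(x)\widehat f^2(x)\ge\tau-\rho>0$, so the positive terms of this sum outweigh the negative ones. Therefore
\begin{equation}\label{eq:small}
\sum_x|P(x)|\,\widehat f^2(x)~\le~2\zeta\max_xP(x),\qquad\text{and}\qquad\widehat f^2(0)\le\zeta.
\end{equation}

{\it The symmetric case}. Suppose that $\rad(g)\le r=\lfloor\e'n\rfloor$. We may view $P$ as a univariate polynomial of degree at most $r$ in $|x|$. Let $M=\max_{0\le i\le n}|P(i)|$, the maximum being over integers, and let $\Gamma$ be the set of $i\in\{1,\ldots,n\}$ with $|P(i)|\le\sqrt\zeta M$. By (\ref{eq:small}), $\sum_{i\notin\Gamma}\lambda_i\le3\sqrt\zeta\le e^{-cn/3}$.

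If $\e'$ is small, Proposition~\ref{pro:levels} gives $|\Gamma|\ge r+1$. Lagrange interpolation at $r+1$ points of $\Gamma$ then yields
\[
M~\le~(r+1)\frac{(2n)^r}{r!}\cdot\sqrt\zeta M.
\]
Since $M>0$, this is false for large $n$ once $\e'\ln(2e/\e')<c/2$.

{\it The nonnegative case}. Rescale $g$, $\tau$ and $\rho$ so that $P(0)=1$. Let $w_z=2^{-n}g(z)$, and let $N$ be the size of the support of $g$. Then $P=1-\sum_zw_z(1-W_z)\le1$.

We first remove the large weights and make $f$ positive. Let $X$ be the set of all $x$ such that $W_z(x)=1$ whenever $w_z\ge1$. Outside $X$ we have $P\le-1$, so $\sum_{x\notin X}\widehat f^2(x)\le2\zeta$. Average $f$ over translations by the span of $\{z:w_z\ge1\}$, which multiplies $\widehat f$ by $1_X$, and add the constant $\sqrt\zeta$. Call the result $u$. Then $\|u\|_2^2=1+O(\zeta)$ and $\|\ln u\|_\infty=O(n)$.

From now on $z$ and $z'$ range over the points with $0<w_z<1$. Write $u^z(y)=u(y+z)$, and let $A$ be the self-adjoint operator $Au=u-\sum_zw_z(u-u^z)$. Its Fourier multiplier $P_1$ agrees with $P$ on $X$, and $|P_1|\le2N$. By (\ref{eq:small}), $\sum_x|P_1(x)|\widehat u^2(x)\le6\zeta$. Consequently,
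\begin{equation}\label{eq:A}
\|A^2u\|_2^2\le48N^3\zeta,\qquad\sum_zw_z\|u-u^z\|_2^2~=~2\ip u{u-Au}~=~2+O(\zeta).
\end{equation}

We now use a positive commutator, in the spirit of Mourre's method. Let
\[
\mathcal K~=~\ip{A^2u}{u\ln u}-\ip{Au}{Au\cdot\ln u}.
\]
Since $\|Au\|_2^2\le\|u\|_2\|A^2u\|_2$, we have $\mathcal K\le O(nN^{3/2}\sqrt\zeta)$.

On the other hand, adding a multiple of the identity to $A$ does not change $\mathcal K$. Hence, with $U=u\,u^{z+z'}$ and $V=u^zu^{z'}$,
\[
\mathcal K~=~\sum_{z,z'}w_zw_{z'}\E(U-V)\ln u~=~\frac14\sum_{z,z'}w_zw_{z'}\E(U-V)\ln\frac UV.
\]
The second equality holds because translation by $z$, or by $z'$, interchanges $U$ and $V$. Now $(U-V)\ln\frac UV\ge4(\sqrt U-\sqrt V)^2$. Keep the terms with $z=z'$, and use (\ref{eq:A}) and $\|u-u^z\|_2^2\le2\|u\|_2^2$. This gives
\[
\mathcal K~\ge~\sum_zw_z^2\|u-u^z\|_2^2~\ge~\frac{\big(\sum_zw_z\|u-u^z\|_2^2\big)^2}{\sum_z\|u-u^z\|_2^2}~\ge~\frac1N.
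\]
Comparing the two estimates, $N\ge\Omega\big((n^2\zeta)^{-1/5}\big)\ge e^{cn/6}$ for large $n$. \qed

\subsubsection*{Proof of Proposition~\ref{pro:none}}

We will choose a function $h\ge0$ and a cubic polynomial $P=\widehat g$, and define $f$ by $\widehat f=\widehat h/P$. The polynomial will be very large in absolute value outside two sets of characters, so that $f$ is close to the sum of a constant and two further terms. The first term has a large $\ell_2$ norm, and is substantially negative only on a set of very small measure. The second term has degree less than $d$, and compensates for the first on this set.

The first term comes from the following lemma. Its proof takes signs of Gaussian variables whose covariance matrix is positive definite only on small sets of coordinates. Rounding locally consistent semidefinite solutions in this way is an idea from the Sherali--Adams lower bounds of \cite{cmm}.

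\begin{lemma}\label{lem:F}
There are absolute constants $q=2^l$, $\kappa>0$ and $t_0$ such that for all integers $m,t$ with $t_0\le t\le\kappa m$ there is a real multilinear polynomial $F$ in $m$ variables with the following properties.
\begin{enumerate}
\item $|F(a/q)|\le1$ for all $a\in\{\pm1\}^m$.
\item $|F(\xi)|\le e^{3qt}$ for all $\xi\in\{0,\pm1\}^m$.
\item $F(\xi)\ge-1$ if $\xi\in\{0,\pm1\}^m$ has at most $2m/q$ nonzero entries.
\item $\E F^2(\xi)\ge e^{t/q}$, if the $\xi_b$ are independent, equal to $1$ and to $-1$ with probability $\frac1{2q}$ each, and to $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The constants are chosen in this order: $q\ge4$ is large, $\kappa\le\frac1{16q}$ is small, and $t_0$ is large. In this proof $|\cdot|$ denotes the Euclidean length of a real vector, and $U_S$ consists of the rows of $U$ indexed by $S$.

There are an absolute constant $C\ge1$ and an $m\times t$ sign matrix $U$ with $\|U_S\|^2\le C\big(t+|S|\ln\frac{em}{|S|}\big)$ for all nonempty $S$. This follows from the norm estimate for random sign matrices, with $y^2=3|S|\ln\frac{em}{|S|}$, and a union bound. Let $\theta=1/(8C\ln q)$ and $V=\sqrt{\theta q/m}\;U$. If $\kappa$ is small, then
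\[
\|V\|^2\le q,\qquad\|V_S\|^2\le\frac12\ \text{ for }|S|\le\frac{2m}q,\qquad\|V_S\|^2\le\frac1{3q}\ \text{ for }|S|\le6qt.
\]
For a standard Gaussian variable $Z$, let $\varphi(y)=e^{y^2/2}\E\sin(y|Z|)$. Since $\E\cos(yZ)=e^{-y^2/2}$, for $a=\pm1$ we have
\begin{equation}\label{eq:phi}
1+ia\varphi(y)~=~e^{y^2/2}\E e^{iya|Z|},\qquad\text{and so}\qquad1+\varphi^2(y)\le e^{y^2}.
\end{equation}
Let $\omega$ be a standard Gaussian vector in $\R^t$, let $y=V\omega$, and define
\[
F_0(\xi)~=~\E_\omega\Big[1_{|\omega|^2\le6t}\prod_{b=1}^m\big(1+i\xi_b\varphi(y_b)\big)\Big],\qquad F=e^{-7t/q}F_0.
\]
The symmetry $\omega\to-\omega$ shows that $F$ is real.

{\it Properties 1 and 2}. If $|\omega|^2\le6t$, then $|y|^2\le6qt$, and property 2 follows from (\ref{eq:phi}). Furthermore, at most $6qt$ coordinates have $|y_b|>1$. The sum of their squares is therefore at most $\frac{6t}{3q}$. By (\ref{eq:phi}), $|1\pm i\varphi(y_b)/q|$ is at most $e^{y_b^2/2}$ for these coordinates, and at most $e^{y_b^2/q^2}$ for the others. Hence $|F_0(a/q)|\le e^{t/q+6t/q}$, which is property 1.

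{\it Property 3}. Let $\xi$ have support $S$, with $|S|\le2m/q$, and let $a\in\{\pm1\}^S$ be its nonzero part. Let $p_S(a)$ be the expectation defining $F_0(\xi)$, with the cutoff on $|\omega|$ removed. The product is bounded in absolute value by $e^{|\omega|^2/4}$, so
\begin{equation}\label{eq:trunc}
|F_0(\xi)-p_S(a)|~\le~\E e^{|\omega|^2/4}1_{|\omega|^2>6t}~\le~e^{-3t/4}\E e^{3|\omega|^2/8}~=~e^{-3t/4}2^t~\le~1.
\end{equation}
Put $B=V_SV_S^T$. For $z\in\R^S$ let $D(z)=\E_\omega\exp\big(\frac12|V_S\omega|^2+i\,z\cdot V_S\omega\big)$. For a standard Gaussian vector $Z\in\R^S$ and any $u\in\R^S$,
\[
\E_Z\,e^{iu\cdot Z}D(Z)~=~\E_\omega\,e^{\frac12|V_S\omega|^2-\frac12|u+V_S\omega|^2}~=~e^{-\frac12u^T(I-B)u}.
\]
So $D$ is the density of $N(0,I-B)$ with respect to $N(0,I)$. By (\ref{eq:phi}), $p_S(a)=\E_ZD\big((a_b|Z_b|)_{b\in S}\big)$. Thus $p_S$ is the density, with respect to the uniform measure, of the law $\nu$ of the signs of an $N(0,I-B)$ vector. In particular $p_S\ge0$, and property 3 follows from (\ref{eq:trunc}).

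{\it Property 4}. Suppose that $\frac m{2q}\le|S|\le\frac{2m}q$. This happens with probability at least $\frac12$ if $t_0$ is large. The matrix $B$ has rank at most $t$, its diagonal entries equal $\theta qt/m$, and its trace lies in $[\theta t/2,2\theta t]$. Hence
\[
\Sigma~:=~\sum_{b\ne b'}B_{bb'}^2~\ge~\frac{\theta^2t}4-2\theta^2q\kappa t~\ge~\frac{\theta^2t}8.
\]
Let $Y(a)=-\sum_{b\ne b'}B_{bb'}a_ba_{b'}=\operatorname{tr}B-|V_S^Ta|^2$, so that $Y\le t$. Sheppard's formula gives $\E_\nu a_ba_{b'}=-\frac2\pi\arcsin\frac{B_{bb'}}{1-B_{bb}}$ for $b\ne b'$, and so $\E_\nu Y\ge\frac2\pi\Sigma$. The event $Y\ge\Sigma/2$ therefore has $\nu$-probability at least $(\frac2\pi-\frac12)\Sigma/t\ge\theta^2/64$.

The matrix of the form $Y$ has norm at most $1$. So by (\ref{eq:hw}) the same event has uniform probability at most $2e^{-c_1\theta^2t/32}$. By the Cauchy--Schwarz inequality,
\[
\E_a\,p_S^2(a)~\ge~\frac12\Big(\frac{\theta^2}{64}\Big)^2e^{c_1\theta^2t/32}.
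\]
Together with (\ref{eq:trunc}), this gives $\E F_0^2\ge e^{c_1\theta^2t/40}$ if $t_0$ is large. Since $\theta$ decays only logarithmically in $q$, we can choose $q$ with $c_1\theta^2/40\ge15/q$. Then $\E F^2\ge e^{t/q}$.
\end{proof}

We turn to the construction. Let $m=\lfloor\frac n{2q-1}\rfloor$, let $k$ be the largest even integer with $qk<d$, and let $t=\lfloor\frac k{12q}\ln\frac mk\rfloor$. As $n\to\infty$, we have $\frac mk\to\frac q{(2q-1)\delta}$. So for small $\delta$ and large $n$, both $\frac mk\ge(8q)^4$ and $t_0\le t\le\kappa m$ hold. Let $F$ be given by the lemma.

{\it The first step: two functions on a group}. Let $G_0=\F_2^l\times\{\pm1\}\cong\F_2^{l+1}$ and $G=G_0^m$. We write the elements of $G$ as $(s,a)$, with $s\in(\F_2^l)^m$ and $a\in\{\pm1\}^m$. Its characters are $(-1)^{\eta\cdot s}\prod_{b\in T}a_b$, for $\eta\in(\F_2^l)^m$ and $T\subseteq\{1,\ldots,m\}$. To each character we attach the numbers
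\[
w=|T|,\qquad v=|\{b\notin T:\eta_b\ne0\}|.
\]
Let $\xi_b=a_b1_{s_b=0}$ and $F_1(a)=2m+1+F(a/q)$. Note that $\xi_b=\frac{a_b}q\sum_{\eta_b}(-1)^{\eta_b\cdot s_b}$. So the Fourier coefficient of $2m+1+F(\xi)$ at $(\eta,T)$ is $\widehat{F_1}(T)$ if $v=0$, and is $0$ otherwise.

Define
\[
h(s,a)~=~q^m1_{s=0}\cdot\big((I-2L)F_1\big)(a),
\]
where $L$ acts on the cube $\{\pm1\}^m$. By property 1, $F_1\ge2m$ and $|2LF_1|\le2m$. Hence $h\ge0$. Its Fourier coefficients are $\widehat h(\eta,T)=(1-2w)\widehat{F_1}(T)$, for every $\eta$.

Next, let $E_i$ be the $i$-th elementary symmetric polynomial in the $m$ quantities $q1_{s_b=0}-1$ (a $q$-ary Krawtchouk polynomial). It is the sum of the characters with $w=0$ and $v=i$, and
\[
E_1E_i~=~(i+1)E_{i+1}+(q-2)i\,E_i+(q-1)(m-i+1)E_{i-1}.
\]
Therefore $k!\,E_k=\prod_{i=1}^k(E_1-\mu_i)$, where the $\mu_i$ are the eigenvalues of the symmetric tridiagonal matrix with diagonal entries $(q-2)i$, $0\le i<k$, and off-diagonal entries $\sqrt{(q-1)i(m-i+1)}$, $1\le i<k$. Bounding the row sums gives $|\mu_i|\le2q\sqrt{km}$. Set
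\[
\Phi~=~\prod_{i=1}^k\frac{E_1-\mu_i}{4q\sqrt{km}}~=~\alpha E_k,\qquad\text{where }\alpha>0.
\]
Since $k$ is even, $\Phi\ge-1$ everywhere. If $\xi$ has more than $2m/q$ nonzero entries, then $E_1>m$, and
\[
\Phi~\ge~\Big(\frac{\sqrt{m/k}}{8q}\Big)^k~\ge~\Big(\frac mk\Big)^{k/4}~\ge~e^{3qt}.
\]
By properties 2 and 3, the function
\[
f_\infty~=~2m+1+F(\xi)+\Phi
\]
is strictly positive on $G$. We have $\E F(\xi)=F(0)\in[-1,1]$, and $\Phi$ is orthogonal to the other two summands. So $\E f_\infty\le2m+2$ and, by property 4, $\E f_\infty^2\ge\E F^2(\xi)\ge e^{t/q}$.

{\it The second step: passing to the cube}. Label $m(2q-1)$ of the $n$ coordinates by the pairs $(b,z)$, where $1\le b\le m$ and $z$ is a nonzero element of $G_0\cong\F_2^{l+1}$. Let $\pi:\cube\to G$ be the surjective homomorphism which sends $e_{(b,z)}$ to the element $z$ of the $b$-th factor, and sends the remaining unit vectors to zero. We regard functions on $G$ as functions on $\cube$ by composing with $\pi$. This preserves expectations.

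A character $\chi=(\chi_1,\ldots,\chi_m)$ of $G$ becomes $W_x$, where $(-1)^{x_{(b,z)}}=\chi_b(z)$. The points $x$ obtained in this way form a subspace $X$, a product of simplex codes. It is defined by the equations $x_{(b,z)}+x_{(b,z')}+x_{(b,z+z')}=0$ for $z\ne z'$, together with $x_i=0$ for the unlabeled coordinates. The number $N(x)$ of equations violated by $x$ is a polynomial of degree at most $3$.

A nontrivial character of $G_0$ equals $-1$ at exactly $q$ points. Hence $|x|=q(v+w)$ on $X$. By Fourier inversion on $G_0$, any function of $\chi_b$ is an affine function of the numbers $\chi_b(z)$. Hence $v$ and $w$ extend from $X$ to polynomials of degree $1$ on $\cube$.

{\it The third step: the quadruple}. Define a real number $\beta$ by $1+\beta k=\widehat{F_1}(\emptyset)/\alpha$. For a large number $M$, let
\[
P~=~1-2w+\beta v-M\,v\big(v-k+(k+1)w\big)-M'N,
\]
where $M'=M'(M)$ is so large that $P\le-M$ outside $X$. This polynomial has degree at most $3$. On $X$ there are three cases.
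\begin{itemize}
\item If $v=0$, then $P=1-2w$ and $\widehat h/P=\widehat{F_1}(T)$.
\item If $w=0$ and $v=k$, then $P=\widehat{F_1}(\emptyset)/\alpha>0$ and $\widehat h/P=\alpha$.
\item Otherwise $v\big(v-k+(k+1)w\big)\ne0$, so $|P|\to\infty$ as $M\to\infty$. If in addition $v+w>k$, this product is positive, and $P\to-\infty$.
\end{itemize}
A point of $X$ with $|x|\ge d$ has $v+w>k$. So for large $M$ the polynomial $P$ has no zeros on $\cube$, and $P(x)\le-1$ whenever $|x|\ge d$. Also $P(0)=1$.

Define $g$ and $f$ by $\widehat g=P$ and $\widehat f=\widehat h/P$. Then $\rad(g)\le3$ and $g*f=h\ge0$. In the first two cases, and outside $X$, we have $\widehat f=\widehat{f_\infty}$. In the third case $\widehat f\to0=\widehat{f_\infty}$ as $M\to\infty$, with $n$ fixed. Hence $f>0$ for large $M$. Moreover, $\E f=\E f_\infty$ and $\E f^2\ge\E f_\infty^2$. So $(f,g,0,-1)$ is admissible, and
\[
\cB~\le~2\cdot2^n(2m+2)^2e^{-t/q}.
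\]
Finally, $\frac t{qn}\to\frac\delta{12q^3}\ln\frac q{(2q-1)\delta}$, which gives the claimed bound with $c_0=\frac1{24q^3}$. For small $\delta$ this bound is less than $H(\sigma)$, because
\begin{equation}\label{eq:Jlow}
H(\sigma)~\ge~4\sigma(1-\sigma)~=~(1-2\delta)^2~\ge~1-4\delta.
\end{equation}
This completes the proof. \qed

\subsubsection*{Proof of Proposition~\ref{pro:both}}

{\bf The lower bound}. Suppose that for infinitely many $n$ there is an $\e$-improving quadruple with $g$ nonnegative and symmetric, and with $\rad(g)\le\sigma n$. We reduce $g$ to a single sphere, reduce $f$ to a pair of sets, and then compare two explicit functions.

{\it The first step}. For $0\le u\le\sigma$, let $y(u)$ be the largest solution of
\begin{equation}\label{eq:y}
(1-u)\,y+\frac uy~=~1-2\delta~=~2\sqrt{\sigma(1-\sigma)}.
\end{equation}
The left hand side increases in $y$ for $y\ge\sqrt{u/(1-u)}$, and increases in $u$ for $y<1$. Thus $\sqrt{u/(1-u)}\le y(u)<1$, and $y(u)$ is decreasing. By induction on $j$, the recurrence (\ref{eq:rec}) gives $k_{j+1}(d)\ge y(j/n)\,k_j(d)>0$ for $0\le j\le\sigma n$. In this range, therefore,
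\begin{equation}\label{eq:klow}
\log_2k_j(d)~\ge~n\int_0^{j/n}\log_2y(u)\,du~\ge~j\log_2y(\sigma).
\end{equation}

Write $\widehat g(x)=\sum_{j\le\sigma n}g_jk_j(|x|)$, with $g_j\ge0$. Since $\widehat g$ is not constant, $g_j>0$ for some $j\ge1$. Let
\[
\alpha_j~=~\sum_i\lambda_ik_j(i)~=~\frac{\sum_{|x+x'|=j}f(x)f(x')}{\binom nj\sum_xf^2(x)},\qquad Q=\frac{\widehat g(0)-\rho}{\tau-\rho}\ge1.
\]
We have $\tau\le\sum_jg_j\alpha_j$ and $\rho\ge\sum_jg_jk_j(d)$. Hence
\[
\sum_jg_j~=~Q\tau-(Q-1)\rho~\le~\sum_jg_j\big(Q\alpha_j-(Q-1)k_j(d)\big).
\]
The terms with $j=0$ cancel. So there is $1\le j\le\sigma n$ with $Q\alpha_j-(Q-1)k_j(d)\ge1$. Since $0<k_j(d)\le1$, this implies
\begin{equation}\label{eq:j}
\alpha_j\ge k_j(d)\qquad\text{and}\qquad Q\ge1/\alpha_j.
\end{equation}

Pass to a subsequence on which $j/n\to\gamma\le\sigma$. The argument of \cite{sam} shows that $\gamma>0$. Indeed, if $j=o(n)$, all the roots of $k_j$ are $\frac n2+o(n)$. With $\beta$ as in (\ref{eq:unc}), this gives $|k_j(i)|\le\big(\frac{1-2\beta}{1-2\delta}+o(1)\big)k_j(d)$ for $\beta n\le i\le(1-\beta)n$. The remaining levels contribute at most $e^{-cn}$ to $\alpha_j$, and this is $o(k_j(d))$ by (\ref{eq:klow}). So $\alpha_j<k_j(d)$, contrary to (\ref{eq:j}).

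{\it The second step}. Normalize $\sum_xf^2(x)=1$. Since $\alpha_j\ge y(\sigma)^n$, deleting the values of $f$ below $2^{-Cn}$, for a large constant $C=C(\delta)$, removes at most half of the numerator of $\alpha_j$. Split the other values into $O(n)$ dyadic ranges. We obtain sets $A,A'$ and numbers $a,a'>0$, with $f\ge a$ on $A$ and $f\ge a'$ on $A'$, such that $aa'N\mu\ge\Omega(\alpha_j/n^2)$. Here $N=\sqrt{|A||A'|}$, and $\mu$ is defined by letting $\mu N\binom nj$ be the number of pairs in $A\times A'$ at distance $j$.

Since $aa'N\le1$ and $\big(\sum_xf(x)\big)^2\ge aa'N^2$, (\ref{eq:j}) gives
\begin{equation}\label{eq:mu}
\mu~\ge~\Omega\big(k_j(d)/n^2\big),\qquad\cB~=~Q\Big(\sum_xf(x)\Big)^2~\ge~\Omega\Big(\frac N{\mu n^2}\Big).
\end{equation}
As $\mu\le1$, we may assume that $\frac1n\log_2N\to H(s)$ for some $0\le s<\sigma$. Define a continuous function on $[0,\frac12]$ by
\[
\cE(u)=\begin{cases}sH\big(\frac u{2s}\big)+(1-s)H\big(\frac u{2(1-s)}\big)-H(u),&u<2s(1-s),\\[2pt]H(s)-H(u),&u\ge2s(1-s).\end{cases}
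\]
We claim that $\frac1n\log_2\mu\le\cE(\gamma)+o(1)$. If $\gamma\ge2s(1-s)$, this holds because $A\times A'$ has only $N^2$ elements. Otherwise apply (\ref{eq:ks}) in dimension $2n$ to $(A\times A')\cup(A'\times A)$. This set has at most $2N^2$ points, and at least $\big(\mu N\binom nj\big)^2$ ordered pairs at distance $2j$, and the claim follows. With (\ref{eq:klow}) and (\ref{eq:mu}), we conclude that
\begin{equation}\label{eq:two}
\cE(\gamma)~\ge~\int_0^\gamma\log_2y(u)\,du\qquad\text{and}\qquad H(s)-\cE(\gamma)~\le~H(\sigma)-\e.
\end{equation}

{\it The third step}. We show that these two inequalities are incompatible. For $u<2s(1-s)$ put $p=\frac{s-u/2}{1-u}\in(0,\frac12)$. Consider two random bits, each of mean $s$, which differ with probability $u$. Computing their joint entropy in two ways gives
\[
\cE(u)=u+(1-u)H(p)-H(s),\qquad\text{and so}\qquad\cE'(u)=\log_2\big(2\sqrt{p(1-p)}\big).
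\]
For $u>2s(1-s)$ we have $\cE'(u)=\log_2\frac u{1-u}$, which is less than $\log_2y(u)$ if $u\le\sigma$. In particular $\cE$ is decreasing. Since $\cE(0)=0$, the first inequality in (\ref{eq:two}) provides a point $0<u<\min\{\gamma,2s(1-s)\}$ at which $z:=2\sqrt{p(1-p)}\ge y(u)$. Fix these $u$, $p$ and $z$. By (\ref{eq:y}) and the remarks following it,
\[
(1-u)z+\frac uz~\ge~2\sqrt{\sigma(1-\sigma)}\qquad\text{and}\qquad u~\le~u_*:=\frac{z^2}{1+z^2}.
\]
Define $\Theta$ on $[0,1]$ by $\Theta\big(2\sqrt{x(1-x)}\big)=H(x)$. This function is increasing and convex, since $\Theta'(1/\cosh x)=x/(\ln2\cdot\sinh x)$ for $x>0$. Hence
\[
\Delta(v)~=~2H\Big(\frac v2+(1-v)p\Big)-v-(1-v)H(p)-\Theta\Big((1-v)z+\frac vz\Big)
\]
is concave on $[0,u_*]$. Clearly $\Delta(0)=0$. At $v=u_*$ the argument of $\Theta$ is $2\sqrt{u_*(1-u_*)}$, so the value of $\Theta$ is $H(u_*)$. Thus $\Delta(u_*)$ is the mutual information of two bits of mean $\frac{u_*}2+(1-u_*)p$ which differ with probability $u_*$, and so $\Delta(u_*)\ge0$. By concavity, $\Delta(u)\ge0$. Therefore
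\[
H(s)-\cE(\gamma)~\ge~H(s)-\cE(u)~=~\Delta(u)+\Theta\Big((1-u)z+\frac uz\Big)~\ge~H(\sigma).
\]
This contradicts (\ref{eq:two}).

{\bf The examples}. First let $\gamma=\frac12+\beta$, with $0<\beta<\frac12$. We truncate the function behind the packing bound. Put $k=\lfloor\frac{d-1}2\rfloor$ and $m=\lceil\beta^2n\rceil$. The function $g_0(x)=K_k^2(|x|)/\binom nk$ has mean $1$ and takes values in $[0,\binom nk]$, and $\widehat{g_0}(x)=0$ for $|x|\ge d$.

Let $g=g_01_{|x|\le\gamma n}$, and let $f$ be the characteristic function of the subcube $x_1=\cdots=x_m=0$. Let $\rho=\E(g_0-g)$ and $\tau=\E gf$. Then $g*f\ge\tau f$, and $\widehat g(x)\le\rho$ for $|x|\ge d$. By Hoeffding's inequality, $\rho\le\binom nke^{-2\beta^2n}$. The mean of $K_k$ on the subcube is $\binom mk$, so
\[
\tau~\ge~2^{-m}M-\rho,\qquad\text{where}\quad M=\binom mk^2\Big/\binom nk~\ge~\Big(\frac{\beta^4n}{ek}\Big)^k.
\]
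If $\delta$ is small in terms of $\beta$, and $n$ is large, then $M\ge2^{5\delta n}$ and $\rho\le2^{-m-2}$. Hence $\tau-\rho\ge2^{-m-1}M$, and $\cB\le2^{n+1}/M$. By (\ref{eq:Jlow}), the quadruple is $\frac\delta2$-improving.

Now let $\gamma>2\sigma$. We use the following result of \cite{oai}, as presented in \cite{barg}. Suppose that $0<b<a<\frac12$ and $2(a-b)(1-a-b)>(1-2\delta)\sqrt{a(1-a)}$. Then for large $n$ there is a symmetric function $\Lambda\ge0$ with
\[
\widehat\Lambda(x)=(d-|x|)\sum_{z,z'}\Pi_{zz'}^2W_{z+z'}(x)\qquad\text{and}\qquad\frac{2^n\widehat\Lambda(0)}{\Lambda(0)}~\le~2^{(H(a)-H(b)+o(1))n}.
\]
Here $\Pi$ is an orthogonal projection matrix indexed by points of weight at most $(a+o(1))n$, and the sum is nonnegative for every $x$. In particular, $\rad(\Lambda)\le(2a+o(1))n$.

The quadruple $\big(1_{\{0\}},\Lambda,2^{-n}\Lambda(0),0\big)$ is admissible and has value $2^n\widehat\Lambda(0)/\Lambda(0)$. For small $b$, the condition on $a$ and $b$ holds with $a=\sigma+Cb$, for a suitable $C=C(\delta)$. Since $H(b)/b\to\infty$ as $b\to0$, a sufficiently small $b$ gives both $2a<\gamma$ and $H(a)-H(b)<H(\sigma)$. \qed

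\end{document}
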